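\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Homo}{H}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ls}{(\!(\tau^{-1})\!)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

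\title{Stationary phase formulas of cohomology intersection numbers without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the expansion at $\tau=\infty$ of the cohomology intersection numbers of a connection $\nabla+\tau\eta$ on a smooth affine variety, where $\eta$ is a closed one-form. There are three results. The expansion is the sum of the higher residue pairings at the isolated zeros of $\eta$ if and only if the dimension of the cohomology equals the rank times the total Milnor number; this answers a question of Matsubara-Heo. For hypergeometric connections, a corrected formula holds to all orders for every exponent, with zeros that may be non-isolated or lie at infinity. On a very affine variety, the uncorrected formula holds exactly outside an explicit hyperplane arrangement.
\end{abstract}

\section{Introduction}
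Let $f_1,\dots,f_m$ be nowhere vanishing regular functions on a smooth complex affine variety $U$ of dimension $n$, and put $F_\alpha=\sum_k\alpha_k\log f_k$. Linear relations and differential equations of the integrals $\int e^{\tau F_\alpha}\omega$ can be read off from the {\it cohomology intersection form} of the connection $d+\tau dF_\alpha\wedge$. Matsubara-Heo proved two formulas which evaluate this form from local data. The {\it residue formula} (\cite[Theorem 1.3]{MH}) localizes the intersection number of logarithmic forms at the point strata of a boundary divisor. The {\it stationary phase formula} (\cite[Theorem 1.1]{MH}), which goes back to Mizera (\cite{Miz}), states that
\begin{equation}\label{eqn:old}
\frac{\langle\omega_-,\omega_+\rangle_{ch}}{(2\pi\ii)^n}=\tau^{-n}K^{(0)}(\omega_-,\omega_+)+O(\tau^{-n-1}),
\end{equation}
where $K^{(0)}$ is the Grothendieck residue at the critical points of $F_\alpha$. Its hypotheses refer to a compactification $X$ of $U$ with simple normal crossing boundary $D=\sum_iD_i$. With $l_i(s)=\sum_k(\ord_{D_i}f_k)s_k$, they are
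\[
\underline{(*){:}}\ \text{ no $l_i$ is identically zero},\qquad\qquad \underline{\text{(generic):}}\ \ l_i(\alpha)\neq0\text{ for all }i.
\]
The introduction of \cite{MH} poses the problem of replacing them by an intrinsic condition. For generic exponents, Mizera and Pokraka (\cite{MP}) identify the further terms of (\ref{eqn:old}) with K.~Saito's {\it higher residue pairings} (\cite{Sai}) by appealing to Saito's uniqueness theorem. Generic exponents are also the setting of \cite{MT}.

Our first result solves this problem. It applies to any algebraic integrable connection $(E,\nabla)$ of rank $r$ and any closed regular one-form $\eta$, and both may be irregular at infinity. Let $\Homo^n_\pm$ be the top de Rham cohomology groups over $\C(\tau)$ of $\nabla+\tau\eta$ and of its dual. Let $\mu$ be the sum of the multiplicities of the isolated zeros of $\eta$, and let $K_p$ be the generating series of the higher residue pairings at such a zero $p$.

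\begin{thm}[Theorem \ref{thm:A}, stationary phase formula]\label{thm:IntroA}
One always has $\dim\Homo^n_\pm\geq r\mu$. The cohomology intersection form exists and satisfies
\[
\frac{\langle\omega_-,\omega_+\rangle_{ch}}{(2\pi\ii)^n}=\sum_pK_p(\omega_-,\omega_+)\quad\text{in }\C\ls
\]
for all $\omega_\pm$ if and only if $\dim\Homo^n_+=\dim\Homo^n_-=r\mu$.
\end{thm}

\noindent
When $\eta$ has finitely many zeros, the condition is necessary already for the estimate (\ref{eqn:old}). It does not follow from the existence of the intersection form (Example \ref{exa:orb}). It holds for $\eta=df$ with $f$ tame and $E$ trivial (\cite{Sab}). The cut-off construction in our proof is modelled on the Dolbeault description of higher residues by Li, Li and Saito (\cite{LLS}).

The second result says what happens when the condition fails. One is tempted to perturb $\alpha$ to a generic exponent $\alpha+\ve\gamma$ and let $\ve\to0$, but the higher residue pairings then diverge in general. The divergence is removed by an explicit polynomial $b_Z$ that depends only on residues and pole orders.

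\begin{thm}[Theorem \ref{thm:B}, formula for every exponent]\label{thm:IntroB}
Assume $(*)$, let $(E,\nabla)$ be logarithmic, and let $\alpha\in\C^m$ be any exponent for which the cohomology of $\nabla+\tau dF_\alpha$ agrees with that with compact support. Then, for generic $\gamma$,
\[
\frac{\langle\omega_-,\omega_+\rangle_{ch}}{(2\pi\ii)^n}=\sum_Z\ \lim_{\ve\to0}\ b_Z(\ve\tau)\sum_{\substack{p\in\Crit(F_{\alpha+\ve\gamma})\\ p\text{ near }Z}}K_p(\omega_-,\omega_+),
\]
where $Z$ runs over the connected components of the zero locus of the logarithmic form $dF_\alpha$ on $X$. Each limit exists coefficientwise in $\tau$.
\end{thm}

\noindent
No assumption is made on $Z$ or on the poles of $\omega_\pm$. For a non-resonant isolated zero at infinity we also obtain a closed formula, whose leading term interpolates between the two localization formulas of \cite{MH}. The case $\alpha=0$ is an exact finite formula for the intersection numbers of arbitrary algebraic forms (Corollary \ref{cor:exact}).

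A decomposition of formally completed de Rham cohomology along the zeros of a closed one-form is due to Kontsevich and Soibelman (\cite{KS}); our concern is the pairing and the evaluation of its local terms. The closest earlier result is that of Brunello, Chestnov and Page (\cite{BCP}), who compute a related limit for Feynman integrals in relative cohomology. They treat the first two higher residue pairings and simple poles along the unregulated divisors, assuming that the perturbed critical points are non-degenerate and analytic in $\ve$.

Finally, we determine the exact range of $\alpha$ in the main example of \cite{MH}.

\begin{thm}[Theorem \ref{thm:C}, range of exponents]\label{thm:IntroC}
Let $U\subset(\C^*)^m$ be smooth, connected and closed with $\chi(U)\neq0$. For $\eta=dF_\alpha$ and trivial $E$, the formula of Theorem \ref{thm:IntroA} holds if and only if $\mu=|\chi(U)|$. This happens exactly when $\alpha$ lies on no hyperplane whose weighted boundary Euler characteristic (\ref{eqn:nu}) is non-zero.
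\end{thm}

\noindent
The equality $\mu=|\chi(U)|$ is suggested in a remark in \cite[\S2.2]{MH}. The excluded hyperplanes are the {\it critical slopes} of Sattelberger and van der Veer (\cite{SV}), who determined them for sch\"on varieties and related them to Maisonobe's description of Bernstein--Sato slopes. The range obtained can be strictly larger than the one given by (generic) for any compactification (Example \ref{exa:toric}).

The precise statements are collected in \S\ref{sec:2}. The three theorems are proved in \S\ref{sec:3}, \S\ref{sec:4} and \S\ref{sec:5}.

\section{Results}\label{sec:2}
\subsection{Stationary phase formula}\label{sec:2.1}
Let $U$ be a smooth connected affine variety of dimension $n\geq1$. Let $(E,\nabla)$ be an algebraic integrable connection of rank $r$ on $U$, and let $\eta$ be a closed regular one-form. We set
\[
E_+=E,\quad E_-=E^\vee,\qquad \nabla_+=\nabla+\tau\eta\wedge,\quad\nabla_-=\nabla^\vee-\tau\eta\wedge,\qquad\K=\C\ls.
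\]
Let $\Homo^k_\pm$ be the cohomology of $(\Homo^0(U;\Omega_U^\bullet\otimes E_\pm)\otimes\C(\tau),\nabla_\pm)$. It is finite dimensional over $\C(\tau)$ (\cite[\S3.2]{HTT}). We put $h_\pm=\dim\Homo^n_\pm$.

To fix the definition of the intersection form, choose a smooth projective compactification $X$ with simple normal crossing boundary $D=\sum_iD_i$, to which $E$ extends as a vector bundle. Write $\Omega^p_{\log}=\Omega^p_X(\log D)$ and take $c\geq0$ such that $\nabla$ and $\eta$ have coefficients in $\Omega^1_{\log}(cD)$. For a divisor $G$ supported on $D$, let $C_\pm(G)$ be the complex with terms $\Omega^p_{\log}\otimes E_\pm(G+pcD)\otimes\C(\tau)$ and differential $\nabla_\pm$. Then
\[
\Homo^k_\pm=\varinjlim_G\mathbb{H}^k(X;C_\pm(G)),\qquad \Homo^k_{c,\pm}:=\varprojlim_G\mathbb{H}^k(X;C_\pm(G)).
\]
The second group is the de Rham cohomology with compact support, which does not depend on the choices (cf.\ \cite{BCF}).

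If $G+G'=-(nc+1)D$, Serre duality gives a perfect pairing between $\mathbb{H}^k(X;C_-(G))$ and $\mathbb{H}^{2n-k}(X;C_+(G'))$. On Dolbeault representatives it is $\int_X\omega_-\wedge\omega_+$. As in \cite{MH}, we orient $X$ by $(\ii/2)^ndx_1\wedge\dots\wedge dx_n\wedge d\bar x_1\wedge\dots\wedge d\bar x_n>0$. Thus $\Homo^n_{c,\pm}$ is dual to $\Homo^n_\mp$, and the natural maps ${\rm can}_\pm:\Homo^n_{c,\pm}\to\Homo^n_\pm$ are adjoint. We say that {\it the intersection form exists} if they are bijective. In that case $h_+=h_-$, and
\[
\langle\omega_-,\omega_+\rangle_{ch}:=\int_X\omega_-\wedge{\rm can}_+^{-1}[\omega_+]\in\C(\tau)
\]
is a perfect pairing of $\Homo^n_-$ and $\Homo^n_+$.

Let $P$ be the finite set of isolated zeros of $\eta$. Near $p\in P$ choose holomorphic coordinates, and write $\eta=\sum g_idx_i$ and $\omega_\pm=a_\pm dx$ with $dx=dx_1\wedge\dots\wedge dx_n$. We set $\mu=\sum_{p\in P}\dim\cO_p/(g_1,\dots,g_n)$. The operators $\nabla_i=\nabla_{\partial/\partial x_i}+\tau g_i$ commute. Where $g_i\neq0$, the operator $\nabla_i$ has the inverse
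\begin{equation}\label{eqn:inv}
\nabla_i^{-1}=\sum_{k\geq0}(-1)^k\tau^{-k-1}\left(g_i^{-1}\nabla_{\partial/\partial x_i}\right)^kg_i^{-1}.
\end{equation}
Let $\Gamma_p$ be the cycle $|g_1|=\dots=|g_n|=\ve_0$ near $p$, oriented by $d\arg g_1\wedge\dots\wedge d\arg g_n$. The higher residue pairings $K_p^{(k)}$ are defined by (cf.\ \cite{Sai}, \cite{MP})
\begin{equation}\label{eqn:Kp}
K_p(\omega_-,\omega_+)=\sum_{k\geq0}K_p^{(k)}(\omega_-,\omega_+)\tau^{-n-k}:=\frac{1}{(2\pi\ii)^n}\int_{\Gamma_p}\langle a_-,\nabla_1^{-1}\cdots\nabla_n^{-1}a_+\rangle\,dx.
\end{equation}
The first coefficient $K_p^{(0)}$ is the Grothendieck residue. Lemma \ref{lem:local} shows that $K_p$ is independent of the coordinates. We write $K=\sum_{p\in P}K_p$ and $K^{(k)}=\sum_{p\in P}K^{(k)}_p$, and we consider the condition
\[
\underline{\text{(crit):}}\quad h_+=h_-=r\mu.
\]

\begin{thm}\label{thm:A}
\leavevmode
\begin{enumerate}
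\item The maps ${\rm can}_\pm$ have rank at least $r\mu$. In particular, $h_\pm\geq r\mu$.
\item If the intersection form exists, then $\langle\bullet,\bullet\rangle_{ch}-(2\pi\ii)^nK$ is a bilinear form of rank exactly $h_+-r\mu$ on $(\Homo^n_-\otimes\K)\times(\Homo^n_+\otimes\K)$.
\item The condition {\rm (crit)} holds if and only if the intersection form exists and
\begin{equation}\label{eqn:SP}
\frac{\langle\omega_-,\omega_+\rangle_{ch}}{(2\pi\ii)^n}=\sum_{p\in P}K_p(\omega_-,\omega_+)\qquad\text{for all }\omega_\pm\in\Homo^0(U;\Omega^n_U\otimes E_\pm).
\end{equation}
\item Suppose that $\eta$ has finitely many zeros and that the intersection form exists. If there is an integer $N$ such that $\langle\omega_-,\omega_+\rangle_{ch}=O(\tau^N)$ for all $\omega_\pm\in\Homo^0(U;\Omega^n_U\otimes E_\pm)$, then {\rm (crit)} holds.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:generic}
Let $E$ be trivial and $\eta=dF_\alpha$, and assume (generic). Then $\Homo^k_\pm=0$ for $k\neq n$ (\cite[\S2.2]{MH}), so $h_\pm=(-1)^n\chi(U)$. The section $\eta$ of $\Omega^1_{\log}$ has no zero on $D$. Its zero locus is therefore compact in $U$, hence finite, and $\mu=\int_Xc_n(\Omega^1_{\log})=(-1)^n\chi(U)$. So (crit) holds, and Theorem \ref{thm:A} contains \cite[Theorem 1.1]{MH}.
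\end{rem}

The next example shows that (\ref{eqn:SP}) can fail even though its left-hand side is defined.

\begin{example}\label{exa:orb}
Let $f=1+u(1+v^2)$ and $U=\{(u,v)\in\C^2\mid uf\neq0\}$. Take $E$ trivial and $\eta=d\log f$. This form has no zero on $U$, so $\mu=0$. We claim that the intersection form exists and that $h_\pm=1$. By Deligne's comparison theorem (\cite{Del}), we may work with the local system of $f^\tau$ for a general complex number $\tau$.

Put $Y=\{1+x^2+y^2\neq0\}\subset\C^2$ and $L=Y\cap\{x=0\}$. The map $(u,v)=(x^2,y/x)$ identifies $U$ with $(Y\setminus L)/\{\pm1\}$, and $f=1+x^2+y^2$. Since $f$ identifies $L/\{\pm1\}$ with $\C^*$, the invariant twisted cohomology of $L$ vanishes, with or without compact support. The localization sequences therefore identify $\Homo^\bullet_c(U)\to\Homo^\bullet(U)$ with the invariant part of $\Homo^\bullet_c(Y)\to\Homo^\bullet(Y)$. Now $Y\subset\PP^2$ satisfies (generic), and $f$ has a single critical point on $Y$, which is non-degenerate. Hence $\Homo^\bullet_c(Y)\simeq\Homo^\bullet(Y)$ is spanned by the invariant form $dx\wedge dy$. This proves the claim.
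\end{example}

\subsection{Critical points at infinity}\label{sec:2.2}
In this subsection $\nabla$ and $\eta$ are logarithmic, so that we take $c=0$. Let $J$ be the set of indices $i$ with $\Res_i\eta=0$, where $\Res_i$ is the residue along $D_i$. The hypothesis which defines the intersection form in \cite[\S1]{MH} is
\[
\underline{\text{(iso):}}\quad \Homo^k_{c,+}\to\Homo^k_+\text{ is bijective for every }k.
\]
It holds if no $\Res_i\nabla$ with $i\in J$ has an integer eigenvalue. It also holds in Example \ref{exa:orb}.

We fix $\theta\in\Homo^0(X;\Omega^1_{\log})$ with $\theta_i:=\Res_i\theta\neq0$ for all $i\in J$. Under $(*)$ one can take $\theta=dF_\gamma$ with $\gamma$ generic. Given $\omega_\pm$, choose effective divisors $G_\pm=\sum m_i^\pm D_i$ with $\omega_\pm\in\Homo^0(X;\Omega^n_{\log}\otimes E_\pm(G_\pm))$. We take them so large that, for $i\in J$, the integer eigenvalues of $\Res_i\nabla$ lie in $[-m_i^-,m_i^+]$.

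Let $Z\subset X$ be a connected component of the zero locus of $\eta$, regarded as a section of $\Omega^1_{\log}$. If $D_i$ meets $Z$, then $i\in J$. We set
\begin{equation}\label{eqn:b}
b_Z(\sigma)=\prod_{i:\,D_i\cap Z\neq\varnothing}\ \prod_{j=-m_i^-}^{m_i^+}\ \prod_{\beta\neq j}\left(1+\frac{\theta_i\sigma}{\beta-j}\right),
\end{equation}
where $\beta$ runs over the eigenvalues of $\Res_i\nabla$, with multiplicity. For small $\ve\neq0$, the zeros of $\eta+\ve\theta$ in a fixed small neighborhood of $Z$ form a compact analytic set which avoids $D$. Since $U$ is affine, it is a finite set $P_Z(\ve)$. We write $K_p^\ve$ for (\ref{eqn:Kp}) with $\eta$ replaced by $\eta+\ve\theta$.

\begin{thm}\label{thm:B}
Assume {\rm (iso)}. For every $Z$, the limit
\begin{equation}\label{eqn:KZ}
K_Z(\omega_-,\omega_+):=\lim_{\ve\to0}\ b_Z(\ve\tau)\sum_{p\in P_Z(\ve)}K_p^\ve(\omega_-,\omega_+)\in\K
\end{equation}
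exists coefficientwise and is independent of $\theta$, and one has
\begin{equation}\label{eqn:all}
\frac{\langle\omega_-,\omega_+\rangle_{ch}}{(2\pi\ii)^n}=\sum_ZK_Z(\omega_-,\omega_+).
\end{equation}
\end{thm}

For an isolated zero the limit has a closed form. Suppose that $Z=\{p\}$, that the components of $D$ through $p$ are $D_i=\{x_i=0\}$ for $1\leq i\leq e$, and that the residues of $\nabla$ along them have no integer eigenvalue. Put $\vartheta_i=x_i\partial/\partial x_i$ for $i\leq e$ and $\vartheta_i=\partial/\partial x_i$ for $i>e$. In a frame of $E$ near $p$, write
\[
\nabla_{\vartheta_i}=\vartheta_i+A_i,\qquad g_i=\eta(\vartheta_i),\qquad\nabla_i=\nabla_{\vartheta_i}+\tau g_i,\qquad\omega_\pm=a_\pm\frac{dx}{x_1\cdots x_e}.
\]
Define $\nabla_i^{-1}$ and $\Gamma_p$ as before, with $\vartheta_i$ in place of $\partial/\partial x_i$.

\begin{thm}\label{thm:Bpoint}
In this situation,
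\[
K_Z(\omega_-,\omega_+)=\frac{1}{(2\pi\ii)^n}\int_{\Gamma_p}\langle a_-,\nabla_1^{-1}\cdots\nabla_n^{-1}\tilde a_+\rangle\frac{dx}{x_1\cdots x_e},
\]
where
\[
\tilde a_+=\prod_{i=1}^e\prod_{j=-m_i^-}^{m_i^+}\left(1-\nabla_i\circ(A_i-j)^{-1}\right)a_+
\]
and, for each $i$, the factors with larger $j$ act first.
\end{thm}

\begin{rem}
For logarithmic forms we have $m_i^\pm=0$. The transformation law of residues (\cite[Chapter 5]{GH}) then gives
\[
K_Z=(-1)^e\tau^{e-n}\Res_p\left[\frac{\langle a_-,A_1^{-1}\cdots A_e^{-1}a_+\rangle\,dx}{x_1\cdots x_e\,g_{e+1}\cdots g_n}\right]+O(\tau^{e-n-1}).
\]
For $e=0$ this is a summand of (\ref{eqn:old}). For $e=n$ it is a summand of the residue formula.
\end{rem}

\begin{cor}\label{cor:exact}
Suppose that no residue of $\nabla$ has an integer eigenvalue and that $\theta_i\neq0$ for all $i$. Write $b_X(\sigma)=\sum_kb_k\sigma^k$ for (\ref{eqn:b}) with $Z=X$. Then the intersection number of the connection $(E,\nabla)$ itself is the finite sum
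\[
\langle\omega_-,\omega_+\rangle_{ch}=(2\pi\ii)^n\sum_{k=0}^{\deg b_X-n}b_{n+k}K^{(k)}(\omega_-,\omega_+),
\]
where $K^{(k)}$ is taken at the zeros of $\theta$ for the connection $\nabla+\tau\theta$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:B} with $\eta=0$. The expression in (\ref{eqn:KZ}) is $b_X(\ve\tau)\sum_kK^{(k)}(\ve\tau)^{-n-k}$. It is a Laurent series in $\ve\tau$ which has a limit, so the limit is its constant term.
\end{proof}

\subsection{Very affine varieties}\label{sec:2.3}
Let $U$ be a smooth connected closed subvariety of $(\C^*)^m$ with $\chi(U)\neq0$, and let $f_k$ be the coordinate functions. We take $E$ trivial and $\eta=dF_\alpha$, and we write $\mu(\alpha)$ for $\mu$. Let $X$ be any compactification as above. It satisfies $(*)$ by Lemma \ref{lem:arc}.

For a rational hyperplane $H\subset\C^m$ with primitive integral equation $l_H$, let $I_H$ be the set of $i$ such that $l_i=N_il_H$ for some $N_i\in\Z$. With $D_i^\circ=D_i\setminus\bigcup_{j\neq i}D_j$, we set
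\begin{equation}\label{eqn:nu}
\nu_H=(-1)^{n-1}\sum_{i\in I_H}|N_i|\,\chi(D_i^\circ),\qquad S=\bigcup_{\nu_H\neq0}H.
\end{equation}
By \cite[\S4]{MH}, the intersection number of $\omega_\pm\in\Homo^0(U;\Omega^n_U)$ for $d+dF_s\wedge$ is a rational function $\langle\omega_-,\omega_+\rangle^s_{ch}$ of $s\in\C^m$. Its denominator is a product of factors $l_i(s)+j$ with $j\in\Z$. Under (generic) it restricts to $\langle\omega_-,\omega_+\rangle_{ch}$ on the line $s=\tau\alpha$.

\begin{thm}\label{thm:C}
The following conditions on $\alpha\in\C^m$ are equivalent:
\begin{enumerate}
\item[{\rm (a)}] the intersection form exists and (\ref{eqn:SP}) holds;
\item[{\rm (b)}] $\mu(\alpha)=|\chi(U)|$;
\item[{\rm (c)}] the critical points of $F_{\alpha'}$, for all $\alpha'$ near $\alpha$, lie in one compact subset of $U$;
\item[{\rm (d)}] $\alpha\notin S$.
\end{enumerate}
Moreover, a hyperplane $H$ lies in $S$ if and only if some $\langle\omega_-,\omega_+\rangle_{ch}^s$ has a pole along a translate of $H$.
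\end{thm}

\begin{example}\label{exa:toric}
Let $q=1+x+y^2$, $U=\{xyq\neq0\}\subset\C^2$ and $F=u_1\log x+u_2\log y-v\log q$. Let $X$ be the toric surface with rays $(1,0),(0,1),(-1,0),(-2,-1)$. It is the minimal resolution of $\PP(1,1,2)$. For the four toric divisors and the curve $q=0$, the forms $l_i$ are
\[
u_1,\quad u_2,\quad v-u_1,\quad 2v-2u_1-u_2,\quad -v,
\]
and the numbers $\chi(D_i^\circ)$ are $-2,-1,0,-1,-2$. Hence (\ref{eqn:SP}) holds exactly when $u_1u_2v(2v-2u_1-u_2)\neq0$.

On the plane $v=u_1$, the condition (generic) fails for every compactification. Indeed, $K_X+D$ is the pull-back of an ample divisor on $\PP(1,1,2)$, which is therefore the log canonical model of $U$. In dimension two the map from any simple normal crossing compactification to this model is a morphism (\cite{Fuj}). It factors through the minimal resolution $X$, so the divisor with $l_i=v-u_1$ always occurs.
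\end{example}

\section{Proof of Theorem \ref{thm:A}}\label{sec:3}
Let $\cA^k_\pm(G)$ be the direct sum over $p+q=k$ of the spaces of smooth $(0,q)$-forms on $X$ with values in $\Omega^p_{\log}\otimes E_\pm(G+pcD)$. The operator $\DD=\nabla_\pm+\dbar$ is a differential on $\cA_\pm^\bullet(G)\ls$. We call the elements of this complex {\it series}. A series has {\it compact support} in an open set if all its coefficients are supported in one compact subset of it. Brackets denote graded commutators, and $\iota$ denotes contraction.

\begin{lem}\label{lem:compare}
The natural map $\mathbb{H}^k(X;C_\pm(G))\otimes_{\C(\tau)}\K\to\Homo^k(\cA^\bullet_\pm(G)\ls,\DD)$ is bijective.
\end{lem}

\begin{proof}
By GAGA and Dolbeault's lemma, the source is the cohomology of $\cA^\bullet_\pm(G)\otimes_\C\K$. Filter both complexes by $p$. On $E_1$-terms we obtain the maps $V\otimes\K\to V\ls$ with $V=\Homo^q(X;\Omega^p_{\log}\otimes E_\pm(G+pcD))$. They are bijective because $V$ is finite dimensional.
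\end{proof}

The inverse limit defining $\Homo^n_{c,\pm}$ commutes with $\otimes\K$, since it is dual to a direct limit of finite dimension. A closed series $u$ of degree $n$ with compact support in $U$ belongs to every $\cA_\pm(G)\ls$. It therefore defines a class $[u]_c\in\Homo^n_{c,\pm}\otimes\K$, whose pairing with the class of a closed series is given by integration.

On an open set where $\eta$ has no zero, choose a smooth $(1,0)$-vector field $w$ with $\eta(w)=1$. For $\nabla_+$ we have $[\DD,\iota_w]=\tau+L_w$, where $L_w=[\nabla+\dbar,\iota_w]$ does not involve $\tau$. This operator commutes with $\DD$ and is invertible on series. Hence
\begin{equation}\label{eqn:Theta}
\Theta:=\iota_w(\tau+L_w)^{-1}=\iota_w\sum_{k\geq0}\tau^{-k-1}(-L_w)^k\qquad\text{satisfies}\qquad[\DD,\Theta]=1.
\end{equation}
The operator $\Theta$ does not enlarge supports. The case of $\nabla_-$ is the same.

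\begin{lem}\label{lem:local}
Let $B$ be a neighborhood of $p\in P$ containing no other zero of $\eta$, and let $\omega_\pm$ be holomorphic $E_\pm$-valued $n$-forms on $B$. There are closed series $u_p(\omega_\pm)$ with compact support in $B$ which equal $\omega_\pm$ near $p$. They are unique up to $\DD$ of series with compact support in $B$, and
\begin{equation}\label{eqn:three}
\int u_p(\omega_-)\wedge u_p(\omega_+)=\int\omega_-\wedge u_p(\omega_+)=\int u_p(\omega_-)\wedge\omega_+=(2\pi\ii)^nK_p(\omega_-,\omega_+).
\end{equation}
\end{lem}

\begin{proof}
The difference $v$ of two such series is closed and has compact support in $B\setminus\{p\}$. So $v=\DD\Theta v$, which proves uniqueness.

For existence, shrink $B$ so that $g=(g_1,\dots,g_n)$ is a finite map from $B$ onto a polydisc. Let $\rho_i$ be a smooth function of $|g_i|$ which equals $1$ near $0$ and has small support. Write $\iota_i=\iota_{\partial/\partial x_i}$. The operator $[\DD,\iota_i]$ acts on coefficients by $\nabla_i$, and it commutes with $\DD$ and with every $\iota_j$. Thus $\Theta_i=\iota_i\nabla_i^{-1}$ satisfies $[\DD,\Theta_i]=1$ where $g_i\neq0$. We set
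\begin{equation}\label{eqn:u}
u_p(\omega_+)=\sum_{I=\{i_1<\dots<i_k\}}\Big(\prod_{i\notin I}\rho_i\Big)\,d\rho_{i_1}\wedge\dots\wedge d\rho_{i_k}\wedge\Theta_{i_k}\cdots\Theta_{i_1}\omega_+ .
\end{equation}
The term indexed by $I$ is smooth, because $g_i\neq0$ on the support of $d\rho_i$. The sum has compact support and equals $\omega_+$ near $p$. Since $\DD\omega_+=0$,
\[
\DD(\Theta_{i_k}\cdots\Theta_{i_1}\omega_+)=\sum_{a=1}^k(-1)^{k-a}\,\Theta_{i_k}\cdots\widehat{\Theta_{i_a}}\cdots\Theta_{i_1}\omega_+.
\]
In $\DD u_p(\omega_+)$ the $a$-th summand occurs with sign $(-1)^a$. It cancels the term obtained by differentiating $\rho_{i_a}$ in the summand indexed by $I\setminus\{i_a\}$, which has sign $(-1)^{a-1}$. So $u_p(\omega_+)$ is closed. The series $u_p(\omega_-)$ is constructed in the same way.

The $(0,n)$-component of (\ref{eqn:u}) is $\dbar\rho_1\wedge\dots\wedge\dbar\rho_n\cdot\nabla_1^{-1}\cdots\nabla_n^{-1}a_+$. For a holomorphic $n$-form $\varphi$ on $\{g_1\cdots g_n\neq0\}$, we have
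\[
\int\varphi\wedge\dbar\rho_1\wedge\dots\wedge\dbar\rho_n=\int_{\Gamma_p}\varphi.
\]
Indeed, taking the trace under $g$ reduces this to the case $g_i=x_i$, which follows from Stokes' formula in each variable. Hence the second and fourth terms of (\ref{eqn:three}) agree.

By uniqueness and Stokes' formula, the three integrals do not depend on the choice of the series $u_p$. In the first integral we may therefore take either factor to be supported where the other one is holomorphic and equal to $\omega_\mp$. This gives the remaining equalities.
\end{proof}

In the next lemma, $M^k_\pm$ denotes either $\Homo^0(U;\Omega_U^k\otimes E_\pm)$, or the direct sum over $p\in P$ of the spaces of holomorphic germs of $E_\pm$-valued $k$-forms at $p$.

\begin{lem}\label{lem:rank}
Let $\Phi:M^n_-\times M^n_+\to\tau^N\C[[\tau^{-1}]]$ be $\C$-bilinear, and suppose that $\Phi(\bullet,\nabla\xi)+\tau\Phi(\bullet,\eta\wedge\xi)=0$ for all $\xi\in M^{n-1}_+$. Then the rank of $\Phi$ over $\K$ is at most $\dim M^n_+/\eta\wedge M_+^{n-1}$.
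\end{lem}

\begin{proof}
Let $\omega_1,\dots,\omega_d$ represent a basis of the quotient, which we may assume finite dimensional. Writing $\omega=\sum c_a\omega_a+\eta\wedge\xi$, we get
\[
\Phi(\bullet,\omega)=\sum_ac_a\Phi(\bullet,\omega_a)-\tau^{-1}\Phi(\bullet,\nabla\xi).
\]
Repeat this with $\nabla\xi$ in place of $\omega$. After $k$ steps the remainder is $O(\tau^{N-k})$. So $\Phi(\bullet,\omega)$ is a $\C[[\tau^{-1}]]$-linear combination of the $\Phi(\bullet,\omega_a)$.
\end{proof}

Let us prove Theorem \ref{thm:A}. By (\ref{eqn:three}) and Stokes' formula, $K$ vanishes if either argument is $\nabla_\pm$-exact. So it induces a $\K$-bilinear form on $(\Homo^n_-\otimes\K)\times(\Homo^n_+\otimes\K)$. Lemma \ref{lem:rank}, applied to germs, shows that its rank is at most $r\mu$.

On the other hand, $K^{(0)}$ is a perfect pairing between the $r\mu$-dimensional spaces $M^n_\pm/\eta\wedge M^{n-1}_\pm$ of germs, by local duality (\cite[p.~659]{GH}). Global algebraic forms surject onto these spaces because $U$ is affine. Hence
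\begin{equation}\label{eqn:rankK}
\operatorname{rank}K=r\mu.
\end{equation}

Put $u(\omega_\pm)=\sum_{p\in P}u_p(\omega_\pm)$, with disjoint supports for distinct $p$. By (\ref{eqn:three}), the pairing of $[u(\omega_-)]_c$ with ${\rm can}_+[u(\omega_+)]_c$ is $(2\pi\ii)^nK(\omega_-,\omega_+)$. Together with (\ref{eqn:rankK}) and adjointness, this proves 1.

Suppose that the intersection form exists, and set $\pi_\pm\omega_\pm={\rm can}_\pm[u(\omega_\pm)]_c$. Then (\ref{eqn:three}) reads
\[
\langle\pi_-\omega_-,\pi_+\omega_+\rangle_{ch}=\langle\omega_-,\pi_+\omega_+\rangle_{ch}=\langle\pi_-\omega_-,\omega_+\rangle_{ch}=(2\pi\ii)^nK(\omega_-,\omega_+).
\]
Since the intersection form is perfect, $\pi_\pm$ are well-defined, mutually adjoint endomorphisms of $\Homo^n_\pm\otimes\K$ of rank $r\mu$. The first equality shows that $\pi_+^2=\pi_+$. The form in 2 is $\langle\bullet,(1-\pi_+)\bullet\rangle_{ch}$, so its rank is $h_+-r\mu$.

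Under (crit), both $\Homo^n_{c,+}$ and $\Homo^n_+$ have dimension $r\mu$, so the intersection form exists by 1. Thus 3 follows from 2.

Finally, if $\eta$ has finitely many zeros, the quotient in Lemma \ref{lem:rank} for global forms has dimension $r\mu$. Under the assumption of 4, the lemma applies to the intersection form and gives $h_-=h_+\leq r\mu$. By 1, (crit) holds.\qed

\section{Proof of Theorems \ref{thm:B} and \ref{thm:Bpoint}}\label{sec:4}
We write $\cA(G)=\cA_+^\bullet(G)$ and $G_0=-G_--D$. We introduce a new variable $\sigma$ and the differential $\DD_\sigma=\DD+\sigma\theta\wedge$ on $\cA(G)\ls[[\sigma]]$. For a form $\xi$ of degree $n-1$ in $\cA(G_0)$, the product $\omega_-\wedge\xi$ is smooth on $X$. By Stokes' formula,
\begin{equation}\label{eqn:Stokes}
\int_X\omega_-\wedge\DD_\sigma\xi=0\qquad(\xi\in\cA(G_0)\ls[[\sigma]]).
\end{equation}

We begin with a differential operator which lowers pole orders. It is a cochain version of the argument of \cite[\S2]{EV}. For $i\in J$ and $j\in\Z$, put $q_{ij}(\sigma)=\det(\Res_i\nabla+\theta_i\sigma-j)\in\C[\sigma]$.

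\begin{lem}\label{lem:R}
There is an operator $\kappa_{ij}$ of degree $-1$, linear over smooth functions and polynomial in $\sigma$, which preserves every $\cA(G)$ and has the following property. If $D_i$ has coefficient $j$ in $G$, then $R_{ij}:=q_{ij}(\sigma)-[\DD_\sigma,\kappa_{ij}]$ maps $\cA(G)$ into $\cA(G-D_i)[\tau,\sigma]$.
\end{lem}

\begin{proof}
Cover $D_i$ by finitely many charts adapted to $D$ on which $E$ is trivial. In the $a$-th chart let $D_i=\{x=0\}$ and $\vartheta_a=x\partial/\partial x$, and write $\nabla_{\vartheta_a}=\vartheta_a+A_a$. Choose smooth functions $\phi_a$, supported in the charts, whose sum is $1$ near $D_i$. With $\adj$ denoting the adjugate matrix, set
\[
\kappa_{ij}=\sum_a\phi_a\,\iota_{\vartheta_a}\adj(A_a+\theta_i\sigma-j).
\]
Modulo $x$, the logarithmic vector field $\vartheta_a$ and the endomorphism $A_a$ are independent of $a$. So on the quotient of $\cA(G)$ by the subcomplex $\cA(G-D_i)$, the operator $\kappa_{ij}$ is locally $\iota_\vartheta\adj(\Lambda)$, where $\Lambda=\Res_i\nabla+\theta_i\sigma-j$.

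The operator $[\DD_\sigma,\iota_\vartheta]$ acts on the coefficients of logarithmic forms by $\vartheta+A+\tau\eta(\vartheta)+\sigma\theta(\vartheta)$. Since $\eta(\vartheta)$ is divisible by $x$, it induces $\Lambda$ on the quotient. In particular, $\Lambda$ commutes with $\DD_\sigma$ there. So does $\adj(\Lambda)$, which is a polynomial in $\Lambda$ with coefficients in $\C[\sigma]$ by the Cayley--Hamilton theorem. Hence $[\DD_\sigma,\kappa_{ij}]=\Lambda\adj(\Lambda)=q_{ij}(\sigma)$ on the quotient.
\end{proof}

Choose neighborhoods $W_Z$ of the components $Z$ with disjoint closures, such that $\overline{W_Z}$ meets only those $D_i$ which meet $Z$. Let $R_Z$ be the composite of the $R_{ij}$ for these $i$ and for $j=m_i^+,\dots,-m_i^-$, the larger $j$ acting first. It has the following properties:
\begin{itemize}
\item it is a chain map, and over $W_Z$ it maps $\cA(G_+)$ into $\cA(G_0)[\tau,\sigma]$;
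\item it is homotopic to the scalar $B_Z(\sigma):=\prod q_{ij}(\sigma)$, through a differential operator which preserves every $\cA(G)[\tau,\sigma]$.
\end{itemize}
Comparing with (\ref{eqn:b}), we have $B_Z(\sigma)=c_Z\sigma^db_Z(\sigma)$ for some $c_Z\neq0$ and $d\geq0$.

Outside the zero locus of $\eta$ in $X$, take a smooth section $w$ of $T_X(-\log D)$ with $\eta(w)=1$. As in (\ref{eqn:Theta}), the operator $\Theta_\sigma=\iota_w(\tau+\sigma\theta(w)+L_w)^{-1}$ satisfies $[\DD_\sigma,\Theta_\sigma]=1$, and it respects pole orders. Let $\rho_Z$ be a smooth function with compact support in $W_Z$ which equals $1$ near $Z$, and set
\[
T_Z=\rho_Z+d\rho_Z\wedge\Theta_\sigma.
\]
This is a chain map of each $\cA(G)\ls[[\sigma]]$, and its values are supported in $W_Z$. Moreover,
\begin{equation}\label{eqn:T}
\sum_ZT_Z=1-\Big[\DD_\sigma,\Big(1-\sum_Z\rho_Z\Big)\Theta_\sigma\Big].
\end{equation}

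\medskip\noindent
{\it Step 1: the local terms.}
The inclusion $C_+(G-D_i)\to C_+(G)$ is a quasi-isomorphism unless $i\in J$ and the coefficient of $D_i$ in $G$ is an eigenvalue of $\Res_i\nabla$ (\cite[2.9, 2.10]{EV}). By the choice of $G_\pm$, the complex $C_+(G_0)$ computes $\Homo^\bullet_{c,+}$ and $C_+(G_+)$ computes $\Homo^\bullet_+$. By (iso) and Lemma \ref{lem:compare}, the inclusion
\[
\cA(G_0)\ls[[\sigma]]\longrightarrow\cA(G_+)\ls[[\sigma]]
\]
is a quasi-isomorphism modulo $\sigma$. Solving order by order in $\sigma$ shows that its cone is acyclic. We can therefore write $u=\omega_++\DD_\sigma\xi$, with $u$ in the first complex and $\xi$ in the second. Define
\[
k_Z(\sigma)=\frac{1}{(2\pi\ii)^n}\int_X\omega_-\wedge T_Zu\in\K[[\sigma]].
\]
By (\ref{eqn:Stokes}), $k_Z(0)$ depends only on the class ${\rm can}_+^{-1}[\omega_+]$ of $u|_{\sigma=0}$, and not on $\theta$. By (\ref{eqn:Stokes}) and (\ref{eqn:T}),
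\begin{equation}\label{eqn:sum}
\langle\omega_-,\omega_+\rangle_{ch}=(2\pi\ii)^n\sum_Zk_Z(0).
\end{equation}

\medskip\noindent
{\it Step 2: elimination of $u$.}
Put
\[
I_Z(\tau,\sigma)=\frac{1}{(2\pi\ii)^n}\int_X\omega_-\wedge T_ZR_Z\omega_+.
\]
We have $T_ZR_Z\omega_+=T_ZR_Zu-\DD_\sigma(T_ZR_Z\xi)$, and $T_ZR_Z\xi$ has coefficients in $\cA(G_0)$. Since $R_Z$ is homotopic to $B_Z(\sigma)$ on $\cA(G_0)$, the identity (\ref{eqn:Stokes}) gives
\begin{equation}\label{eqn:I}
I_Z(\tau,\sigma)=B_Z(\sigma)k_Z(\sigma)=c_Z\sigma^db_Z(\sigma)k_Z(\sigma).
\end{equation}

\medskip\noindent
{\it Step 3: the substitution $\sigma=\ve\tau$.}
Under this substitution $\DD_\sigma$ becomes the differential attached to $\eta+\ve\theta$. The operator $R_Z$ becomes polynomial in $\ve$ and $\tau$, and $\Theta_\sigma$ becomes $\iota_w(\tau(1+\ve\theta(w))+L_w)^{-1}$. The function $\theta(w)$ is bounded on the support of $1-\rho_Z$ in $\overline{W_Z}$. So each coefficient of $I_Z(\tau,\ve\tau)$ as a Laurent series in $\tau^{-1}$ is holomorphic for small $\ve$, and its Taylor series is obtained by formal substitution. We claim that, for small $\ve\neq0$,
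\begin{equation}\label{eqn:eps}
I_Z(\tau,\ve\tau)=B_Z(\ve\tau)\sum_{p\in P_Z(\ve)}K_p^\ve(\omega_-,\omega_+).
\end{equation}
The points of $P_Z(\ve)$ lie in $U$ and in the interior of $\{\rho_Z=1\}$. Let $u_p(\omega_+)$ be the series of Lemma \ref{lem:local} for $\eta+\ve\theta$, taken with small supports, and put
\[
v=T_ZR_Z\omega_+-B_Z(\ve\tau)\sum_pu_p(\omega_+).
\]
This is a closed series in $\cA(G_0)\ls$ with compact support in $W_Z$. Near $P_Z(\ve)$ it equals $(R_Z-B_Z)\omega_+$, which is exact. After subtracting the differential of a cut-off primitive, we may assume that $v$ vanishes near $P_Z(\ve)$. Then $v$ is exact in $\cA(G_0)\ls$, by (\ref{eqn:Theta}) applied to $\eta+\ve\theta$ with a logarithmic vector field. Hence $\int\omega_-\wedge v=0$, and (\ref{eqn:eps}) follows from (\ref{eqn:three}).

Divide (\ref{eqn:eps}) by $c_Z(\ve\tau)^d$. By (\ref{eqn:I}), the left-hand side converges coefficientwise to $b_Z(0)k_Z(0)=k_Z(0)$ as $\ve\to0$. The right-hand side is the expression in (\ref{eqn:KZ}). Thus $K_Z=k_Z(0)$, and (\ref{eqn:sum}) proves Theorem \ref{thm:B}.\qed

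\medskip
Let us prove Theorem \ref{thm:Bpoint}. We put $\sigma=0$ and note that $B_Z(0)\neq0$ by non-resonance. Write $\delta=dx/(x_1\cdots x_e)$. For $i\leq e$ the function $g_i$ is divisible by $x_i$. So if $a$ has a pole of order at most $j$ along $D_i$, then $a-\nabla_i((A_i-j)^{-1}a)$ has a pole of order at most $j-1$ along $D_i$. Its pole orders along the other components do not increase. We also have $(\nabla_ia')\delta=\DD\iota_{\vartheta_i}(a'\delta)$ for meromorphic $a'$. Hence $\tilde\omega=\tilde a_+\delta$ has coefficients in $\cA(G_0)$, and near $p$ it is cohomologous to $\omega_+$ in $\cA(G_+)\ls$.

The construction (\ref{eqn:u}) applies to $\tilde\omega$, with $\vartheta_i$ in place of $\partial/\partial x_i$. It gives a closed series $\tilde u\in\cA(G_0)\ls$ with small support which equals $\tilde\omega$ near $p$. The computation in Lemma \ref{lem:local} shows that $(2\pi\ii)^{-n}\int\omega_-\wedge\tilde u$ is the right-hand side of the asserted formula.

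The closed series $v=T_Zu-\tilde u$ has compact support in $W_Z$, and near $p$ it equals $\DD\xi'$ for some $\xi'\in\cA(G_+)\ls$. Let $T'$ be defined like $T_Z$, with a cut-off function supported where $v=\DD\xi'$. By (\ref{eqn:T}) and (\ref{eqn:Stokes}),
\[
B_Z(0)\int\omega_-\wedge v=\int\omega_-\wedge T'R_Zv=\int\omega_-\wedge\DD(T'R_Z\xi')=0.
\]
Therefore $K_Z=k_Z(0)=(2\pi\ii)^{-n}\int\omega_-\wedge\tilde u$.\qed

\section{Proof of Theorem \ref{thm:C}}\label{sec:5}
We use the notation of \S\ref{sec:2.3}. Since $\chi(U)\neq0$, we have $m\geq2$.

\begin{lem}\label{lem:arc}
If $\bigcap_{i\in I}D_i\neq\varnothing$ and $I\neq\varnothing$, then $\sum_{i\in I}k_il_i\neq0$ for all positive integers $k_i$.
\end{lem}

\begin{proof}
Take an arc through a general point of the intersection with $x_i=t^{k_i}$, where $D_i=\{x_i=0\}$. If the sum vanished, every $f_k$ would have a limit in $\C^*$ along the arc. This is impossible because $U$ is closed in the torus.
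\end{proof}

Let $\mathcal{C}=\{(x,s)\in U\times\C^m\mid dF_s(x)=0\}$. It is the conormal bundle of $U$ (cf.\ \cite{Huh}), so it is smooth and irreducible of dimension $m$. Put $V=\{s\mid l_i(s)\neq0\text{ for all }i\}$ and $\chi=(-1)^n\chi(U)$. As in Remark \ref{rem:generic}, the map $\mathcal{C}|_V\to V$ is finite and flat of degree $\chi$. Thus $\chi>0$, and $\mathcal{C}|_V$ is dense in $\mathcal{C}$. For $g\in\cO(U)$, let $t_g(s)$ be the sum of the values of $g$ at the critical points of $F_s$, counted with multiplicity. It is a regular function on $V$, homogeneous of degree $0$.

\medskip\noindent
{\it Step 1: {\rm (b)} $\Leftrightarrow$ {\rm (c)}.}
Under (c), the critical locus of $F_\alpha$ is compact, hence finite. Conservation of the number of zeros then gives (b). Under (b), for $\alpha'\in V$ near $\alpha$, small balls around the isolated critical points of $F_\alpha$ contain $\chi$ critical points of $F_{\alpha'}$. These are all of them, and (c) follows by density.

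\medskip\noindent
{\it Step 2: {\rm (c)} $\Leftrightarrow$ {\rm (d)}.}
Let $\Sigma$ be the set where (c) fails. If $\alpha\notin\Sigma$, every $t_g$ is bounded near $\alpha$, hence regular at $\alpha$. Conversely, suppose that every $t_g$ is regular at $\alpha$. By Newton's identities, the values of $f_k^{\pm1}$ at the critical points of $F_{\alpha'}$ are bounded for $\alpha'\in V$ near $\alpha$. By density, $\alpha\notin\Sigma$. So $\Sigma$ is the union of the polar sets of the $t_g$, and it is a union of some of the hyperplanes $\{l_i=0\}$. (This is a case of the purity of non-properness sets, cf.\ \cite{Jel}.) It remains to show that such a hyperplane $H$ lies in $\Sigma$ if and only if $\nu_H\neq0$.

Take a general line $L\subset\PP^{m-1}$. It meets the hyperplanes $H$ at distinct points $t_H$. The preimage of $H$ in $\mathcal{C}$ has dimension at most $m-1$, so $F_{t_H}$ has finitely many critical points in $U$. The forms $dF_s$ define a section of $\mathcal{V}=\Omega^1_{\log}\boxtimes\cO(1)$ on $X\times L$. Its localized top Chern class (\cite[\S14.1]{Ful}) gives
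\[
c_n(\mathcal{V})\cap[X\times L]=[\Gamma]+\sum_HW_H.
\]
Here $\Gamma$ is the closure of the zero scheme over $L\setminus\{t_H\}_H$, and $W_H$ is a one-cycle supported on the zero locus in $X\times\{t_H\}$. That zero locus is disjoint from $D_i$ for $i\notin I_H$.

Let $D^\pm$ be the sum of $|N_i|D_i$ over those $i\in I_H$ with $\pm N_i>0$. These two divisors are disjoint by Lemma \ref{lem:arc}. An irreducible curve $w$ in $W_H$ is contained in $D$, hence in one of them, and it is disjoint from the other. Choose ${\bf k}\in\Z^m$ with $l_H({\bf k})=1$. Near $w$ we have ${\rm div}(f^{\bf k})=D^+-D^-$, so $w\cdot D^+=w\cdot D^-$. Both numbers therefore vanish. The cycles $W_{H'}$ with $H'\neq H$ do not meet $D^\pm$.

The residue sequence on $D_i$ and the logarithmic Gauss--Bonnet formula give
\[
c_n(\mathcal{V})\cdot[D_i\times L]=\int_{D_i}c_{n-1}(\Omega^1_{\log}|_{D_i})=(-1)^{n-1}\chi(D_i^\circ).
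\]
Consequently,
\[
\nu_H=\Gamma\cdot\big((D^++D^-)\times L\big).
\]
The cycle $\Gamma$ is effective and has no component in $D\times L$. So $\nu_H\geq0$, and $\nu_H>0$ exactly when a critical point leaves $U$ as $t\to t_H$ along $L$. This does not happen if $H\not\subset\Sigma$. If $H\subset\Sigma$, some $t_g$ has a pole along $H$, and so it does happen for general $L$. Hence $\Sigma=S$.

\medskip\noindent
{\it Step 3: the poles.}
By Theorem \ref{thm:A} and Remark \ref{rem:generic}, for $s\in V$ we have
\begin{equation}\label{eqn:homog}
\langle\omega_-,\omega_+\rangle_{ch}^{\tau s}=(2\pi\ii)^n\sum_{k\geq0}K_s^{(k)}(\omega_-,\omega_+)\tau^{-n-k},
\end{equation}
where $K_s^{(k)}$ is taken for $\eta=dF_s$. Thus $K_s^{(k)}$ is a rational function of $s$, homogeneous of degree $-n-k$. By (c) and the principle of continuity for residues (\cite[p.~657]{GH}), it is holomorphic on $\C^m\setminus S$.

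Write $\langle\omega_-,\omega_+\rangle^s_{ch}=Q/(bb')$ with $Q$ a polynomial. Here $b$ collects the affine linear factors of the denominator which are parallel to hyperplanes in $S$, and $b'$ collects the others. Expand $Q/b'=b\,\langle\omega_-,\omega_+\rangle^s_{ch}$ into homogeneous components. The left side shows that they have no pole along the hyperplanes in $S$. By (\ref{eqn:homog}), they have no pole elsewhere. They are therefore polynomials, and those of negative degree vanish. So $Q/b'$ is a polynomial, and every pole of $\langle\omega_-,\omega_+\rangle^s_{ch}$ is parallel to a hyperplane in $S$.

Conversely, suppose that no intersection number has a pole parallel to $H$. Then no $K^{(0)}_s(\omega_-,\omega_+)$ has a pole along $H$. The Hessian determinant of $F_s$ is a section of the pull-back of $(\Omega^n_U)^{\otimes2}$ to $\mathcal{C}$. Since $\mathcal{C}$ is closed in the affine variety $U\times\C^m$, for any $g\in\cO(U)$ we can write
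\[
g\cdot{\rm Hess}=\sum_ac_a(s)\,\omega_-^a\otimes\omega_+^a\quad\text{on }\mathcal{C},\qquad c_a\in\C[s].
\]
The critical points are non-degenerate for general $s$, so $t_g=\sum_ac_aK_s^{(0)}(\omega^a_-,\omega^a_+)$. No $t_g$ has a pole along $H$, and hence $H\not\subset S$. This proves the last assertion of the theorem.

\medskip\noindent
{\it Step 4: {\rm (d)} $\Rightarrow$ {\rm (a)}.}
Consider the $\C[s]$-module
\[
M=\Homo^0(U;\Omega^n_U)[s]\big/(d+dF_s\wedge)\Homo^0(U;\Omega_U^{n-1})[s].
\]
The argument of Remark \ref{rem:generic}, over the field $\C(s)$, gives $\dim M\otimes\C(s)=\chi$.

We claim that $M$ is torsion-free. It is the module of global sections of the direct image of the right $\mathcal{D}$-module $\Omega^n_U$ under the closed embedding $U\hookrightarrow(\C^*)^m$ (cf.\ \cite[\S1.2]{LS}). The Euler operators act as the $s_k$, and the coordinates act as the shifts $\omega(s)\mapsto f_k\,\omega(s+{\bf e}_k)$. By Kashiwara's equivalence (\cite[Theorem 1.6.1]{HTT}), this module is simple. Its $\C[s]$-torsion is stable under the shifts, and it is a proper submodule because $\chi\neq0$. So the torsion is zero.

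Let $\alpha\notin S$, so that (b) and (c) hold and in particular $\alpha\neq0$. Let $\cO_\alpha$ be the ring of rational functions whose denominator does not vanish identically on the line $\C\alpha$. By Step 3, all $\langle\omega_-,\omega_+\rangle^s_{ch}$ lie in $\cO_\alpha$, and (\ref{eqn:homog}) remains valid at $s=\alpha$. Choose forms $\omega_1,\dots,\omega_\chi$ which give a basis of $\Homo^0(U;\Omega_U^n)/dF_\alpha\wedge\Homo^0(U;\Omega_U^{n-1})$. By local duality, $\det(K^{(0)}_\alpha(\omega_a,\omega_b))\neq0$. So the matrix $(\langle\omega_a,\omega_b\rangle^s_{ch})$ is invertible over $\cO_\alpha$.

It follows that the $\omega_a$ form a basis of $M\otimes\C(s)$, in which every form has coefficients in $\cO_\alpha$. Since $M$ is torsion-free, they generate $M\otimes\cO_\alpha$. Substituting $s=\tau\alpha$ gives $h_+\leq\chi=\mu(\alpha)$. The substitution $\tau\mapsto-\tau$ shows that $h_-=h_+$. By Theorem \ref{thm:A}, (crit) holds, and so does (a).

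\medskip\noindent
{\it Step 5: {\rm (a)} $\Rightarrow$ {\rm (b)}.}
For $j\geq1$, the elements $\tau l_i(\alpha)-j$ and $l_i(s)-j$ are non-zero. By \cite[2.9, 2.10]{EV}, the perfect complex $R\Gamma(X;(\Omega^\bullet_{\log}[s],d+dF_s\wedge))$ therefore computes the de Rham cohomology of $U$, both over $\C(s)$ and after the substitution $s=\tau\alpha$. Upper semicontinuity gives $h_+\geq\chi$. Conservation of the number of zeros gives $\mu(\alpha)\leq\chi$. Under (a) we have $h_+=\mu(\alpha)$ by Theorem \ref{thm:A}, and hence $\mu(\alpha)=\chi$.\qed

\begin{thebibliography}{99}
\bibitem{BCF} F. Baldassarri, M. Cailotto and L. Fiorot, Poincar\'e duality for algebraic de Rham cohomology, Manuscripta Math. 114 (2004), 61--116.
\bibitem{BCP} G. Brunello, V. Chestnov and B. Page, Differential equations for Feynman integrals from higher residue pairings, arXiv:2611.32544.
\bibitem{Del} P. Deligne, \'Equations diff\'erentielles \`a points singuliers r\'eguliers, Lecture Notes in Math. 163, Springer, 1970.
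\bibitem{EV} H. Esnault and E. Viehweg, Lectures on vanishing theorems, DMV Seminar 20, Birkh\"auser, 1992.
\bibitem{Fuj} O. Fujino, Minimal model theory for log surfaces, Publ. Res. Inst. Math. Sci. 48 (2012), 339--371.
\bibitem{Ful} W. Fulton, Intersection theory, 2nd ed., Springer, 1998.
\bibitem{GH} P. Griffiths and J. Harris, Principles of algebraic geometry, Wiley, 1978.
\bibitem{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, $D$-modules, perverse sheaves, and representation theory, Birkh\"auser, 2008.
\bibitem{Huh} J. Huh, The maximum likelihood degree of a very affine variety, Compos. Math. 149 (2013), 1245--1266.
\bibitem{Jel} Z. Jelonek, The set of points at which a polynomial map is not proper, Ann. Polon. Math. 58 (1993), 259--266.
\bibitem{KS} M. Kontsevich and Y. Soibelman, Holomorphic Floer theory I: exponential integrals in finite and infinite dimensions, arXiv:2402.07343.
\bibitem{LLS} C. Li, S. Li and K. Saito, Primitive forms via polyvector fields, arXiv:1311.1659.
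\bibitem{LS} F. Loeser and C. Sabbah, \'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes, Comment. Math. Helv. 66 (1991), 458--503.
\bibitem{MH} S.-J. Matsubara-Heo, Localization formulas of cohomology intersection numbers, J. Math. Soc. Japan 75 (2023), 909--940; arXiv:2104.12584.
\bibitem{MT} S.-J. Matsubara-Heo and S. Telen, Twisted cohomology and likelihood ideals, arXiv:2301.13579.
\bibitem{Miz} S. Mizera, Scattering amplitudes from intersection theory, Phys. Rev. Lett. 120 (2018), 141602.
\bibitem{MP} S. Mizera and A. Pokraka, From infinity to four dimensions: higher residue pairings and Feynman integrals, arXiv:1910.11852.
\bibitem{Sab} C. Sabbah, Hypergeometric periods for a tame polynomial, Port. Math. 63 (2006), 173--226.
\bibitem{Sai} K. Saito, The higher residue pairings $K_F^{(k)}$ for a family of hypersurface singular points, Proc. Sympos. Pure Math. 40, Part 2 (1983), 441--463.
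\bibitem{SV} A.-L. Sattelberger and R. van der Veer, Maximum likelihood estimation from a tropical and a Bernstein--Sato perspective, arXiv:2101.03570.
\end{thebibliography}

\end{document}
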